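\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\one}{\mathbf 1}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\title{The maximum least signless Laplacian eigenvalue\\ of triangle-free graphs of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the maximum of the least signless Laplacian eigenvalue over all triangle-free graphs on $n$ vertices is
$\frac n5-\frac35\lceil\frac n{10}\rceil+O(1/n)$.
This improves the bound $7n/50$ of Cai, Chen and Zhang (2026) for every large $n$ not divisible by $10$, and it answers the triangle-free case of a problem of de Lima, Nikiforov and Oliveira (2016) up to $O(1/n)$. The result extends to graphs with triangles: allowing $T\le n^3/1000$ triangles raises the maximum by $\Theta(T/n^2)+O(1/n)$. We also prove a linear stability theorem, and we find the exact maximum and all extremal graphs for large $n\equiv50\pmod{100}$. The proof combines the trace inequality of Cai, Chen and Zhang with a determinant bound for the lattice of integer eigenvectors of the Higman--Sims graph.
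\end{abstract}

\section{Introduction}\label{sec:introduction}

All graphs are finite and simple. The signless Laplacian of a graph $G$ is $Q_G=D_G+A_G$, the sum of its degree matrix and its adjacency matrix. Its least eigenvalue $\qmin(G)$ is the largest number such that
\begin{equation}\label{eq:rayleigh}
\qmin(G)\sum_{v\in V(G)}\phi_v^2\le\sum_{uv\in E(G)}(\phi_u+\phi_v)^2
\qquad\text{for all }\phi\in\R^{V(G)}.
\end{equation}
It is at most the minimum degree, and it vanishes on bipartite graphs.

De Lima, Nikiforov and Oliveira~\cite{LNO} posed the problem of finding the maximum of $\qmin(G)$ over $K_{r+1}$-free graphs of order $n$. We write $q^*(n)$ for this maximum in the triangle-free case. Brandt~\cite{Brandt} had proved the upper bound $(3-2\sqrt2)n$ for regular triangle-free graphs, and had observed that the Higman--Sims graph has $100$ vertices and $\qmin=14$. Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV} obtained $q^*(n)\le15n/94$ and suggested that the right coefficient is $7/50$. Cai, Chen and Zhang~\cite{CCZ} confirmed this by proving
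\begin{equation}\label{eq:old}
q^*(n)\le\frac7{50}n.
\end{equation}
In~\cite{CCZ2} they deduce the same bound for the sum of the extreme adjacency eigenvalues. They also report there, from a revised version of~\cite{CCZ}, that only balanced blow-ups of the Higman--Sims graph attain~\eqref{eq:old}. These results determine $q^*(n)$ when $100$ divides $n$.

We prove a bound that is sharp for every order, up to $O(1/n)$, and that does not assume triangle-freeness. Put
\[
L(n)=\frac n5-\frac35\left\lceil\frac n{10}\right\rceil .
\]
Thus $L(n)=\frac7{50}n-\frac3{50}i$, where $0\le i\le9$ and $10$ divides $n+i$.

\begin{theorem}\label{thm:bound}
There is an absolute constant $C$ such that every graph $G$ with $n\ge1$ vertices and $T$ triangles satisfies
\[
\qmin(G)\le L(n)+C\,\frac{n+T}{n^2}.
\]
\end{theorem}

The term $L(n)$ and the linear dependence on $T$ are both best possible.

\begin{theorem}\label{thm:sharpness}
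There is an absolute constant $C$ such that, for all $n\ge1$ and $0\le T\le n^3/1000$, some graph $G$ with $n$ vertices and at most $T$ triangles satisfies
\[
\qmin(G)\ge L(n)+\frac T{n^2}-\frac Cn.
\]
\end{theorem}

Taking $T=0$ in the two theorems gives
\begin{equation}\label{eq:main}
q^*(n)=\frac n5-\frac35\left\lceil\frac n{10}\right\rceil+O\!\left(\frac1n\right).
\end{equation}
So the loss in~\eqref{eq:old} has period $10$, although the Higman--Sims graph has $100$ vertices, and $q^*$ is not monotone. In particular, the lower bound $14\lfloor n/100\rfloor$, stated for all $n$ in the arXiv version of~\cite{LNO}, fails for large $n\equiv1,2\pmod{100}$. The two theorems also show that exceeding $q^*(n)$ by a fixed $\varepsilon>0$ forces $\Omega(\varepsilon n^2)$ triangles for large $n$, and no more. This is an analogue of the supersaturation theorem of Lov\'asz and Simonovits~\cite{LS}.

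The next theorem shows that the order of the error term in~\eqref{eq:main} cannot be reduced.

\begin{theorem}\label{thm:exact}
For all sufficiently large $n\equiv50\pmod{100}$,
\[
q^*(n)=\frac{19n}{100}-\sqrt{\frac{n^2}{400}+24}.
\]
The extremal graphs are exactly the blow-ups of the Higman--Sims graph with class sizes $n/100+\chi_x/2$, where $\chi$ is an adjacency eigenvector for $-8$ with all entries $\pm1$.
\end{theorem}

We also describe all graphs that come close to the bound.

\begin{theorem}\label{thm:stability}
There is an absolute constant $C$ with the following property. Let $G$ have $n\ge C$ vertices and $T$ triangles, and put
$\eta=n\max\{\frac7{50}n-\qmin(G),0\}+T/n$.
By changing at most $C\eta$ adjacencies, $G$ can be made into a blow-up of the Higman--Sims graph whose class sizes $w_x$ satisfy $\sum_x(w_x-n/100)^2\le C\eta$.
\end{theorem}

The constants come from compactness and are not explicit. We do not determine the $O(1/n)$ term in~\eqref{eq:main} when $50\nmid n$. An example at the end of the paper shows that it can be positive.

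The proof first shows that a nearly extremal graph consists of an almost complete blow-up and a bounded number of exceptional vertices. There are $22$ directions in which the class sizes can move with no first-order effect on $\qmin$, and the integer points in these directions produce the period $10$. A graph exceeding $L(n)$ would give an integral quadratic form on a lattice of rank $22$ that has small trace and is positive on a hyperplane. We exclude the forms that can arise by estimating their determinants. The class sizes can deviate by order $\sqrt n$ at bounded cost, so this estimate has to include second-order terms as well as the exceptional vertices.

The overall plan is the stability method of Simonovits~\cite{Simonovits}, and Theorem~\ref{thm:stability} is modeled on the perfect stability of Pikhurko, Slia\v can and Tyros~\cite{PST}. Our starting point is the computer-verified trace inequality of~\cite{CCZ}, quoted as Lemma~\ref{lem:certificate}, so we do not obtain an independent proof of~\eqref{eq:old}. Lemma~\ref{lem:rough} is an asymptotic version of the equality case reported in~\cite{CCZ2}. No further computer calculation is needed.

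Section~\ref{sec:preliminary} collects the facts about the Higman--Sims graph and its blow-ups. Section~\ref{sec:proof} proves the determinant estimate, the stability lemmas and the four theorems.

\section{Preliminary}\label{sec:preliminary}

\paragraph{The Higman--Sims graph.}
Let $K$ be the Higman--Sims graph, with vertex set $\Omega$ and adjacency matrix $A$. It is the unique strongly regular graph with parameters $(100,22,0,6)$~\cite{Gewirtz}, and its spectrum is $22^1,2^{77},(-8)^{22}$. We use two further standard facts~\cite{BVM,Hafner}. Any three pairwise nonadjacent vertices have exactly two common neighbors, and $\Omega$ splits into two halves that each induce the $7$-regular Hoffman--Singleton graph.

Products and quotients of vectors are taken entrywise. We write $\one$ for the all-ones vector, $J$ for the all-ones matrix and $e_x$ for a coordinate vector. Let $\cE$ and $\cR$ be the eigenspaces of $A$ for $-8$ and $2$. The orthogonal projection onto $\cE$ is
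\[
\Pi=\tfrac1{10}\left(2I-A+\tfrac15J\right).
\]
Its entries are $11/50$ on the diagonal, $-4/50$ on edges and $1/50$ elsewhere. We identify quadratic forms on $\cE$ with self-adjoint operators, and write $M\succeq M'$ when $M-M'$ is positive semidefinite. For $h\in\R^\Omega$ and $p\in\cE$, define forms on $\cE$ by
\[
M_h(f)=\sum_xh_xf_x^2,\qquad
S_p(f)=100\|pf\|^2-\tfrac{16}9\langle p,f\rangle^2.
\]
The identity $M_p=0$ below is the known vanishing of a Krein parameter of $K$; see~\cite{CGS}.

\begin{lemma}\label{lem:forms}
Let $h\in\R^\Omega$, $p,f\in\cE$ and $r\in\cR$.
\begin{enumerate}
\item[(a)] $\tr M_h=\frac{11}{50}\langle h,\one\rangle$, $\tr M_r^2=\frac3{50}\|r\|^2$, $M_p=0$ and $pf\perp\cE$.
\item[(b)] There is $b\in\Z^\Omega$ with $\langle b,\one\rangle=10$ and $M_b=\frac1{10}I$.
\item[(c)] $\tr S_p=\frac{182}9\|p\|^2$, and the restriction of $S_p$ to any subspace has trace at least $-\frac79\|p\|^2$.
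\end{enumerate}
\end{lemma}
\noindent\emph{Proof.}
(a) The operator $M_h$ is $\Pi\diag(h)\Pi$. This gives its trace, and also
\[
\tr M_h^2=\sum_{x,y}\Pi_{xy}^2h_xh_y
=h^{\mathsf T}\left(\tfrac3{500}(A+8I)+\tfrac1{2500}J\right)h.
\]
The statements about $M_r$ and $M_p$ follow. Finally, $\Pi(pf)=M_pf=0$.

(b) The $\pm1$ vector $\chi$ of a Hoffman--Singleton split satisfies $A\chi=(7-15)\chi$. Fix $x\in\Omega$ and take
\[
b=\tfrac12(\one+\chi)-2(A-2I)e_x=\tfrac1{10}\one+\tfrac12\chi+20\Pi e_x.
\]

(c) By (a), $\tr S_p=(22-\frac{16}9)\|p\|^2$. The form is nonnegative on $p^\perp$, so it has at most one negative eigenvalue. That eigenvalue is at least $-\frac79\|p\|^2$, because $100\|pf\|^2\ge\langle p,f\rangle^2$.\hfill$\square$

\paragraph{Independent sets.}
The next two lemmas control the ways in which a further vertex can be attached to a blow-up of $K$.

\begin{lemma}\label{lem:coclique}
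If $Y\subseteq\Omega$ is independent and $|Y|\ge18$, then $Y$ lies in a neighborhood $N(x)$, and every vertex outside $N(x)$ has a neighbor in $Y$.
\end{lemma}
\noindent\emph{Proof.}
It suffices to treat $|Y|=18$. For the $82$ vertices $x\notin Y$, put $m_x=|N(x)\cap Y|$. Counting common neighbors of one, two and three vertices of $Y$ gives
$\sum m_x=396$, $\sum m_x^2=2232$ and $\sum m_x^3=15696$. Hence
\[
\sum_{x\notin Y}(m_x-4)(m_x-5)(m_x-11)=140>0,
\]
and $m_x\ge12$ for some $x$. Put $j=|Y\setminus N(x)|\le6$. These $j$ vertices each have six neighbors in $N(x)\setminus Y$, which has size $4+j$, and any two of these $6$-sets share exactly two elements. One, two or three such sets cover at least $6$, $10$ or $12$ elements, respectively. This forces $j=0$. Every vertex outside $N(x)$ has at least six neighbors in $N(x)$, hence at least two in $Y$.\hfill$\square$

\medskip
For an independent set $Y$ with $14\le|Y|\le17$ and for $f\in\cE$, define
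\[
c_Y(f)=-\frac13\sum_{y\in Y}f_y,\qquad
\Gamma_Y(f)=\frac53\Big(\frac15\|f\|^2+14c_Y(f)^2-\sum_{y\in Y}(f_y+c_Y(f))^2\Big).
\]

\begin{lemma}\label{lem:gamma}
The form $\Gamma_Y$ is positive semidefinite, its largest eigenvalue is at least $68/15$, and its trace is at least $31/5$. Moreover, $c_Y(f)^2=O(\Gamma_Y(f))$, and $f_y^2=O(\Gamma_Y(f))$ for every $y\notin Y$ with no neighbor in $Y$.
\end{lemma}
\noindent\emph{Proof.}
With $a=|Y|$, expansion gives
\[
\Gamma_Y(f)=\frac13\|f\|^2-\frac53\sum_{y\in Y}f_y^2+\frac{5(20-a)}{27}\Big(\sum_{y\in Y}f_y\Big)^2.
\]
We have $f_y=\langle f,\Pi e_y\rangle$, and the vectors $\Pi e_y$ with $y\in Y$ have Gram matrix $I/5+J/50$. Therefore $\Gamma_Y$ has eigenvalue $0$ on the span of their differences, and eigenvalue $1/3$ with multiplicity $22-a\ge5$ on their orthogonal complement. Their sum is an eigenvector with eigenvalue $a((a+10)(20-a)-9)/270$. For $a=14,15,16,17$, this equals $7,\frac{58}9,\frac{152}{27},\frac{68}{15}$. The last assertions hold because the linear functionals $c_Y(f)$ and $f_y$ vanish on the kernel just described.\hfill$\square$

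\paragraph{Integer eigenvectors.}
Let $\Lambda=\cE\cap\Z^\Omega$, and let $\det\Lambda$ be the determinant of the Gram matrix of a basis of $\Lambda$.

\begin{lemma}\label{lem:lattice}
Let $\kappa\in\Z^\Omega$. The product of the nonzero eigenvalues of $10M_\kappa$ has absolute value at least $1/5$ if $M_\kappa$ has rank $22$, and at least $3/5$ if it has rank $21$.
\end{lemma}
\noindent\emph{Proof.}
Since $\Pi$ is rational, $\Lambda^*=\Pi\Z^\Omega$ is a lattice of rank $22$. Its dual in $\cE$ is $\Lambda\subseteq\Lambda^*$, so $\det\Lambda=[\Lambda^*:\Lambda]$. The vector $10\Pi k$ is integral whenever $k\in\Z^\Omega$ and $5\mid\langle k,\one\rangle$. These vectors form a subgroup of index at most $5\cdot10^{22}$ in $\Lambda^*$. Thus
\[
\det\Lambda\le5\cdot10^{22}.
\]
In a basis of $\Lambda$, the bilinear form of $M_\kappa$ has an integer matrix with determinant $\det M_\kappa\det\Lambda$. This proves the first assertion.

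Next, every nonzero $f\in\Lambda$ has $\|f\|^2\ge30$. Indeed, $\Pi(f^2)=0$ and integrality give
\[
\tfrac15\|f\|^2=\sum_{y\in N(x)}f_y^2-2f_x^2\ge8|f_x|-2f_x^2\qquad(x\in\Omega).
\]
This suffices if some $|f_x|$ is $1$, $2$ or $3$. Otherwise at least two entries have absolute value at least $4$.

If $M_\kappa$ has rank $21$, its kernel is spanned by a primitive vector $f\in\Lambda$. The projection of $\Lambda$ onto $f^\perp$ has Gram determinant $\det\Lambda/\|f\|^2\le\frac53\cdot10^{21}$. The bilinear form of $M_\kappa$ is integral and nondegenerate on this projection, and the second assertion follows.\hfill$\square$

\paragraph{Unbalanced blow-ups.}
For a positive integer vector $w$, the blow-up $K[w]$ has independent classes $V_x$ of size $w_x$, with all edges between $V_x$ and $V_y$ when $xy\in E(K)$ and no other edges. We always write
\[
w=t\one+k,\qquad k=p+r,\qquad p\in\cE,\quad r\in\cR,
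\]
so $K[w]$ has $100t$ vertices. On vectors that are constant on classes, $Q_{K[w]}$ acts by
\begin{equation}\label{eq:quotient}
g\longmapsto(Aw)g+A(wg)\qquad(g\in\R^\Omega).
\end{equation}

\begin{lemma}\label{lem:first}
Let $t\to\infty$ and $k=O(1)$. The $22$ least eigenvalues of $Q_{K[w]}$ are $20t-6\lambda+O(1/t)$, where $\lambda$ runs over the eigenvalues of $M_w$. Their eigenvectors are constant on classes, and all other eigenvalues are at least $22t-O(1)$.
\end{lemma}
\noindent\emph{Proof.}
A vector supported on one class and summing to zero has eigenvalue $22t+O(1)$, the degree in that class. The operator~\eqref{eq:quotient} is similar to the symmetric matrix
\[
\diag(Aw)+(\sqrt{w_xw_y}A_{xy})
=t(22I+A)+\diag(Ak)+\tfrac12\big(\diag(k)A+A\diag(k)\big)+O(1/t).
\]
The first term on the right has eigenvalue $14t$ on $\cE$ and eigenvalues at least $24t$ on $\cE^\perp$. The next two terms restrict to the form $M_{Ak-8k}=-6M_r=6tI-6M_w$ on $\cE$. First-order perturbation of a multiple eigenvalue gives the result.\hfill$\square$

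\medskip
For a larger imbalance, we correct the test vector to second order.

\begin{lemma}\label{lem:second}
Let $t\to\infty$ and $k=o(t)$. For a unit vector $f\in\cE$, put $\rho=\|pf\|$. There is $g=f+O((\rho+\|r\|)/t)$ such that, uniformly in $f$,
\[
\sum_{xy\in E(K)}w_xw_y(g_x+g_y)^2-14t\sum_xw_xg_x^2
=-6tM_r(f)-\tfrac{12}{125}S_p(f)+o(\rho^2)+O\big(\|r\|(\rho+\|r\|)\big).
\]
\end{lemma}
\noindent\emph{Proof.}
Since $pf\perp\cE$, there is $v\perp\cE$ with $(A+8I)v=16pf$. The eigenvalues of $A+8I$ on $\cR$ and on $\one$ are $10$ and $30$. Hence $v=O(\rho)$ and
\[
\langle pf,v\rangle=\tfrac85\rho^2-\tfrac4{375}\langle p,f\rangle^2.
\]
Put $u=tf+v$ and $g=u/w=f+(v-kf)/w$. With $\delta=Aw-8w-14t\one=-16p-6r$, the left side in the lemma equals
\[
u^{\mathsf T}(A+8I)u+\langle\delta,ug\rangle
=16\langle pf,v\rangle+tM_\delta(f)+\langle\delta f,2v-kf\rangle+o\big((\rho+\|r\|)^2\big),
\]
where we used $t/w_x=1+o(1)$ and $\delta_x/w_x=o(1)$. Now $M_\delta=-6M_r$, $\delta f=-16pf+O(\|r\|)$ and $kf=pf+O(\|r\|)$. Up to the stated errors, the expression is therefore $-6tM_r(f)+16\rho^2-16\langle pf,v\rangle$. The last two terms sum to $-\frac{12}{125}S_p(f)$.\hfill$\square$

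\paragraph{The trace inequality.}
For a graph $G$ of order $n$, put
\[
\mathsf A=A_G/n,\qquad d(x)=\deg_G(x)/n,\qquad P=Q_G/n-\tfrac7{50}I.
\]
Let $\xi_x$ be column $x$ of $A_G$. Here and in Lemma~\ref{lem:rough}, inner products and norms of vectors in $\R^{V(G)}$ use the uniform probability measure, and $\E$ averages over independent uniform vertices. For an ordered pair $(x,y)$, put $Z=\diag_z\big(d(z)-\frac12d(x)-\frac12d(y)\big)$ and
\begin{gather*}
U_0=(\mathsf A-\tfrac1{50}I)(\xi_x-\xi_y),\qquad
U_1=(d(x)-d(y))(\xi_x+\xi_y),\qquad
U_2=Z(\xi_x-\xi_y),\\
U_3=(\mathsf A+\tfrac2{25}I)U_0,\qquad
U_4=ZU_0+\tfrac14(d(x)-d(y))^2(\xi_x-\xi_y).
\end{gather*}
Define the $5\times5$ matrix $\mathsf F$ by $\mathsf F_{ij}=\E_{x,y}[(A_G)_{xy}\langle U_i,PU_j\rangle]$.

\begin{lemma}[{\cite[Lemmas 9 and 10]{CCZ}}]\label{lem:certificate}
There is a positive definite matrix $B$ such that $\tr(B\mathsf F)\le0$ for every triangle-free graph $G$.
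\end{lemma}

\section{Proof of the main theorems}\label{sec:proof}

\paragraph{Step 1. Bounding the determinant.}
The following lemma is the source of the term $\lceil n/10\rceil$. In its application, $\kappa$ records the class sizes, the sets $Y_j$ record the exceptional vertices, and $S_p$ is the second-order term.

\begin{lemma}\label{lem:key}
Let $\ell\ge0$, let $Y_1,\ldots,Y_\ell$ be independent sets of $K$ with sizes between $14$ and $17$, and let $p\in\cE$. If $\kappa\in\Z^\Omega$ satisfies $\langle\kappa,\one\rangle\le9+\ell$ and
\begin{equation}\label{eq:key}
10M_\kappa\succeq\Gamma_{Y_1}+\dots+\Gamma_{Y_\ell}+S_p,
\end{equation}
then $M_\kappa$ has at least two nonpositive eigenvalues, counted with multiplicity.
\end{lemma}
\noindent\emph{Proof.}
Let $\lambda_1\le\dots\le\lambda_{22}$ be the eigenvalues of $10M_\kappa$, and suppose that $\lambda_2>0$. Increasing an entry of $\kappa$ preserves this assumption and~\eqref{eq:key}. So we may assume that $\langle\kappa,\one\rangle=9+\ell$. The mean eigenvalue is then $\mu=(9+\ell)/10$. Taking traces in~\eqref{eq:key} gives $22\mu\ge\frac{31}5\ell+\frac{182}9\|p\|^2$, that is,
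\begin{equation}\label{eq:nuell}
\frac79\|p\|^2\le\nu_\ell:=\frac{99-20\ell}{130}.
\end{equation}
In particular, $\ell\le4$. Put $\nu=\max\{-\lambda_1,0\}$, and let $f$ be a unit eigenvector for $\lambda_1$. By Lemma~\ref{lem:forms}(c), $\nu\le\nu_\ell$.

We claim that the $\ell$ largest eigenvalues sum to at least $\frac{68}{15}\ell-\nu_\ell+\nu$. If $\lambda_1>0$, take the trace of~\eqref{eq:key} on an $\ell$-dimensional subspace containing a top eigenvector of each $\Gamma_{Y_j}$. If $\lambda_1\le0$, use an $(\ell+1)$-dimensional subspace that also contains $f$. In both cases the claim follows from Lemmas~\ref{lem:forms}(c) and~\ref{lem:gamma}.

Define
\[
\psi(y)=y-1-\ln y\ge0,\qquad
\Psi=\sum_{\lambda_i>0}\psi(\lambda_i/0.9),\qquad
\Delta=\prod_{\lambda_i>0}\lambda_i.
\]
Since $\sum_i\lambda_i/0.9=22+\frac{22}9\ell$, we have
\begin{equation}\label{eq:logdet}
\ln\Delta=\tfrac{22}9\ell-\Psi+
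\begin{cases}
22\ln0.9,&\lambda_1>0,\\
21\ln0.9+1+\frac{10}9\nu,&\lambda_1\le0.
\end{cases}
\end{equation}
Here $22\ln0.9<-2.31$ and $21\ln0.9+1<-1.21$.

\emph{Case 1: $\nu\le1/3$.}
Apply the tangent inequality $\psi(y)\ge\frac45y-\ln5$ to the $\ell$ largest eigenvalues. For $\ell\ge1$, the claim gives
\[
\tfrac{22}9\ell-\Psi
\le\left(\tfrac{22}9+\ln5-\tfrac89\cdot\tfrac{68}{15}\right)\ell+\tfrac89(\nu_\ell-\nu)
\le0.57-\tfrac89\nu.
\]
The resulting bound also holds for $\ell=0$, since $\Psi\ge0$. If $\lambda_1>0$, then $\ln\Delta<-1.74<\ln\frac15$, contrary to Lemma~\ref{lem:lattice}. If $\lambda_1\le0$, then
\[
\ln\Delta<-0.64+\tfrac29\nu<-0.56<\ln\tfrac35.
\]
But Lemma~\ref{lem:lattice} gives $\Delta\ge3/5$ when $\nu=0$, and $\Delta\ge1/(5\nu)\ge3/5$ when $\nu>0$.

\emph{Case 2: $\nu>1/3$.}
Now $\ell\le2$, because $\nu\le\nu_\ell$. We estimate $\Sigma=\sum_i(\lambda_i-\mu)^2$ in two ways.

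Let $r$ be the component of $\kappa$ in $\cR$, so that $\Sigma=\tr(10M_r)^2=6\|r\|^2$. Put $c=\langle p,f\rangle$ and $h=pf-\frac c{100}\one\in\cR$. Evaluating~\eqref{eq:key} at $f$ gives
\[
100\|h\|^2-\tfrac79c^2=S_p(f)\le-\nu.
\]
Hence $c\ne0$. Since $\frac79c^2\le\nu_\ell$ by~\eqref{eq:nuell}, we also get $100\|h\|^2\le\frac79c^2(1-\nu/\nu_\ell)$. Pairing the eigenvalue equation for $f$ with $p$ gives
\[
-\nu c=10\langle\kappa,pf\rangle=\mu c+10\langle r,h\rangle.
\]
By the Cauchy--Schwarz inequality, $(\mu+\nu)^2\le\frac7{54}\Sigma(1-\nu/\nu_\ell)$, and so
\begin{equation}\label{eq:spread}
\left(\mu+\frac13\right)^2\le\frac7{54}\,\Sigma\left(1-\frac1{3\nu_\ell}\right).
\end{equation}

On the other hand, $\nu\Delta\ge1/5$ and~\eqref{eq:logdet} give
\[
\Psi<\tfrac{22}9\ell+\tfrac{10}9\nu_\ell+\ln(5\nu_\ell)-1.21.
\]
Thus $\Psi<\psi(y_\ell)$ for the number $y_\ell$ in the table below, and every $\lambda_i/0.9$ is less than $y_\ell$. The function
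\[
\frac{\psi(y)}{(y-1)^2}=\int_0^1\frac{s\,ds}{1+s(y-1)}
\]
is decreasing for $y>0$. It follows that $\sum_{i\ge2}(\lambda_i/0.9-1)^2\le(y_\ell-1)^2\Psi/\psi(y_\ell)$, and hence
\[
\Sigma\le\sum_i(\lambda_i-0.9)^2\le0.81(y_\ell-1)^2+(0.9+\nu_\ell)^2.
\]
The numerical values are as follows.
\[
\begin{array}{c|ccccc|cc}
\ell&\nu_\ell&\Psi&y_\ell&\psi(y_\ell)&\Sigma&\text{left side of \eqref{eq:spread}}&\text{right side of \eqref{eq:spread}}\\ \hline
0&99/130&<0.98&4&>1.6&<11&>1.5&<0.9\\
1&79/130&<3.03&6&>3.2&<23&>1.7&<1.4\\
2&59/130&<5.01&9&>5.8&<54&>2.0&<1.9
\end{array}
\]
Each row contradicts~\eqref{eq:spread}.\hfill$\square$

\paragraph{Step 2. Identifying the limit.}
Consider a sequence of graphs $G$ with $n$ vertices, $T$ triangles and $q=\qmin(G)$; we suppress the index. Call the sequence \emph{nearly extremal} if
\[
n\to\infty,\qquad T=o(n^3),\qquad q\ge\tfrac7{50}n-o(n).
\]

\begin{lemma}\label{lem:rough}
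The graphs of a nearly extremal sequence differ in $o(n^2)$ adjacencies from blow-ups of $K$ with class sizes $n/100+O(1)$.
\end{lemma}
\noindent\emph{Proof.}
It suffices to prove this along a subsequence of any given subsequence. The entries of $\mathsf F$ are fixed linear combinations of homomorphism densities. By the triangle removal lemma~\cite{RS}, deleting $o(n^2)$ edges makes $G$ triangle-free. Hence Lemma~\ref{lem:certificate} gives $\tr(B\mathsf F)\le o(1)$.

Choose $\varepsilon=o(1)$ with $P'=P+\varepsilon I\succeq0$. The $U_i$ have bounded entries, so replacing $P$ by $P'$ changes $\mathsf F$ by $o(1)$ and makes it positive semidefinite. As $B$ is positive definite, the new matrix tends to zero. Since $2P'\succeq P'^2$, we obtain
\begin{equation}\label{eq:kernel}
\E_{x,y}\big[(A_G)_{xy}\|PU_i\|^2\big]=o(1)\qquad(i=0,1).
\end{equation}

\emph{Expansion.} For large $n$, every set $S$ of $u\le n/2$ vertices sends at least $nu/100$ edges to its complement. For $u\le n/10$, this follows from the minimum degree. Otherwise, let $m$ be the number of edges in $S$. As in~\cite{EFPS}, cut $G[S]$ along the neighborhood of a random vertex of $S$. The expected number of uncut edges is at most $m-4m^2/u^2+6T/u\le u^2/16+o(n^2)$. Applying~\eqref{eq:rayleigh} to the $\pm1$ vector of a best such cut, extended by zero, gives
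\[
e(S,V(G)\setminus S)\ge qu-\tfrac14u^2-o(n^2)\ge\left(\tfrac7{50}-\tfrac18-o(1)\right)nu.
\]
By the discrete Cheeger inequality~\cite{Mohar}, the second least eigenvalue of $D_G-A_G$ is at least $(n/100)^2/(2n)$. Consequently, for every map $\phi$ from $V(G)$ to a Euclidean space,
\begin{equation}\label{eq:poincare}
\E_x\|\phi_x-\E\phi\|^2\le10^4\,\E_{x,y}\big[(A_G)_{xy}\|\phi_x-\phi_y\|^2\big].
\end{equation}

\emph{The spectrum.} All entries of $P\one$ and all $d(x)$ are at least $\frac7{50}-o(1)$. Thus $\|P(\xi_x+\xi_y)\|\ge\langle\xi_x+\xi_y,P\one\rangle$ is bounded away from zero. By~\eqref{eq:kernel} for $i=1$ and~\eqref{eq:poincare}, the variance of $d(x)$ tends to zero. Along a subsequence, its mean tends to a constant $d\ge7/50$. Put
\[
s=d-\tfrac7{50},\qquad\pi(\theta)=\theta(\theta+s)(\theta-\tfrac1{50}).
\]
On vectors with bounded entries, $P$ agrees with $\mathsf A+sI$ up to $o(1)$ in norm. Apply~\eqref{eq:kernel} for $i=0$ and~\eqref{eq:poincare} to $\phi_x=(\mathsf A+sI)(\mathsf A-\frac1{50}I)\xi_x$, whose mean is $\pi(d)\one+o(1)$. This shows that $\pi(\mathsf A)-\pi(d)J/n$ has Frobenius norm $o(1)$.

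Let $\mathsf A_0=\mathsf A-dJ/n$. The matrix $\mathsf A_0J/n$ has Frobenius norm $o(1)$, and therefore so does $\pi(\mathsf A_0)$. The eigenvalues $\theta_i$ of $\mathsf A_0$ thus satisfy
\[
\sum_i\pi(\theta_i)^2=o(1),\qquad
\sum_i\theta_i^2=d-d^2+o(1),\qquad
\sum_i\theta_i^3=-d^3+o(1).
\]
The last two relations give a negative eigenvalue bounded away from zero, so the first gives $s>0$. Hence $0$ is a simple root of $\pi$. Apart from boundedly many eigenvalues tending to $1/50$ or $-s$, the eigenvalues therefore contribute $o(1)$ to $\sum_i\theta_i^2$.

Pass to a subsequence that, suitably labeled, converges in cut norm to a graphon $W$; the eigenvalues then converge as well~\cite[Chapter~11]{Lovasz}. The graphon $W$ is $d$-regular and triangle-free. The kernel $W-d$ has finite rank, its nonzero eigenvalues lie in $\{1/50,-s\}$, and $\iint(W-d)^2=d-d^2$. Thus $\iint W^2=\iint W$, and $W$ is $\{0,1\}$-valued. A finite-dimensional function space contains only finitely many indicator functions. So $W$ is given by a finite graph $H$ with positive vertex weights and pairwise distinct neighborhoods. It has no loops or triangles.

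Let $m_1,m_2$ be the multiplicities of $1/50$ and $-s$, and put $a=50d$. The first three powers of the operator $W$ have traces $0,d,0$, so
\[
a+m_1=m_2(a-7),\qquad a^2+m_1+m_2(a-7)^2=50a,\qquad a^3+m_1=m_2(a-7)^3.
\]
Eliminating $m_1$ gives $m_2(a-7)(a-6)=a(51-a)$, and then $(a-8)(51-a)=a^2-1$. Thus $a=11$ or $a=37/2$. The second value gives $m_2=481/115$, which is not an integer. Hence $a=11$, $m_2=22$ and $m_1=77$.

\emph{The graph $H$.} Let $E_1,E_2$ be the kernels of the projections onto the two eigenspaces, and put $R=1+E_1+E_2$. Then $50W=11+E_1-4E_2$, and the total weight of the common neighbors of two vertices is given by $(121+E_1+16E_2)/2500$. Solving these equations gives $(E_1,E_2)=(77,22)$ on the diagonal and $(E_1,E_2)=(7,-8)$ on edges. So $R$ is a projection kernel that equals $100$ on the diagonal and $0$ on edges. It satisfies
\[
|R|\le100,\qquad\iint R=1,\qquad\iint R^2=100,\qquad E_2=2-10W+R/5.
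\]
The pointwise cube of $E_2$ is positive semidefinite by the Schur product theorem. Therefore
\[
0\le\iint E_2^3=-512\cdot\frac{11}{50}+8\cdot\frac{39}{50}+\frac{12}5+24+\frac1{125}\iint R^3
=-\frac1{125}\iint R^2(100-R).
\]
Hence $R$ takes only the values $0$ and $100$. If $R(x,y)=100$, then rows $x$ and $y$ of $R$ agree. The same is then true of $W$, so $x=y$. Since the operator $R$ fixes constants, every vertex has weight $1/100$. Thus $H$ is a regular graph on $100$ vertices with the spectrum of $K$. It is strongly regular with the same parameters, and so $H\cong K$. Applying the cut norm convergence to each pair of classes finishes the proof.\hfill$\square$

\paragraph{Step 3. Making the stability linear.}
Consider a partition $V(G)=X\cup\bigcup_{x\in\Omega}V_x$, and put $w_x=|V_x|$ and $w=t\one+p+r$ as before. An edge of $G-X$ that is not in $K[w]$ is \emph{extra}, and an edge of $K[w]$ that is not in $G$ is \emph{missing}. Let $m^+$ and $m^-$ be their numbers, and put $\tau=T/n^2$.

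\begin{lemma}\label{lem:linear}
There is a constant $c>0$ such that all sufficiently late graphs of a nearly extremal sequence have a partition with $w_x=n/100+o(n)$ for all $x$, with $m^+=O(\tau n)$, and with
\begin{equation}\label{eq:linear}
q\le\frac7{50}n-c\left(|X|+\|r\|+\frac{\|p\|^2+m^-}n\right)+O(\tau).
\end{equation}
\end{lemma}
\noindent\emph{Proof.}
Let $V'_x$ be the classes from Lemma~\ref{lem:rough}. For $v\in V(G)$, define $\alpha^v\in[0,1]^\Omega$ by $\alpha^v_x=|N_G(v)\cap V'_x|/|V'_x|$. Let $V_x$ be the set of $v$ with $\|\alpha^v-Ae_x\|_\infty<1/10$, and let $X$ be the set of remaining vertices. Then $|V_x\triangle V'_x|=o(n)$ and $|X|=o(n)$. Equal or nonadjacent vertices of $K$ have a common neighbor $y$, so an extra edge lies in at least $\frac45|V'_y|$ triangles. Hence $m^+=O(\tau n)$.

Define the unit vectors $u_x=\sqrt{50/11}\,\Pi e_x$ and the function
\[
\Phi(\alpha)=\sum_x\alpha_x-\Big\|\sum_x\alpha_xu_x\Big\|\qquad(\alpha\in[0,1]^\Omega).
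\]
Suppose that the support of $\alpha$ is independent, and put $a=\sum_x\alpha_x$. By Lemma~\ref{lem:coclique}, the support has at most $22$ elements, so
\[
\Big\|\sum_x\alpha_xu_x\Big\|^2=\frac{10\|\alpha\|^2+a^2}{11}\ge\left(\frac{4a}{11}\right)^2.
\]
Thus $\Phi(\alpha)\le7a/11\le14$, and $\Phi(\alpha)=14$ only if $\alpha$ is a column of $A$. By compactness, there is a constant $\varepsilon>0$ such that every $z\in X$ satisfies $\Phi(\alpha^z)\le14-\varepsilon$ or $\langle\alpha^z,A\alpha^z\rangle\ge\varepsilon$. A vertex of the second kind lies in at least $(\varepsilon/2-o(1))t^2$ triangles, so there are $O(\tau)$ such vertices.

Take an orthonormal basis $f^1,\ldots,f^{22}$ of $\cE$, and let $g^1,\ldots,g^{22}$ be the vectors from Lemma~\ref{lem:second}. Give every vertex of $V_x$ the vector $\sqrt{50/11}\sum_jg^j_xf^j=u_x+o(1)$. Give $z\in X$ a unit vector opposite to $\sum_x\alpha^z_xu_x$, or any unit vector if this sum is zero. Call this assignment $\phi$. Applying~\eqref{eq:rayleigh} in each coordinate gives
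\begin{equation}\label{eq:shifted}
(q-14t)\sum_v\|\phi_v\|^2\le\sum_{uv\in E(G)}\|\phi_u+\phi_v\|^2-14t\sum_v\|\phi_v\|^2.
\end{equation}
We bound the right side. By Lemmas~\ref{lem:forms} and~\ref{lem:second}, the full blow-up $K[w]$ contributes at most $-\|p\|^2+o(t\|r\|)$. A missing edge contributes $-14/11+o(1)$, and an extra edge contributes $O(1)$. A vertex $z\in X$, together with its edges, contributes at most $2t\Phi(\alpha^z)-14t+o(t)$. On the left side,
\[
\sum_v\|\phi_v\|^2=(100+o(1))t,\qquad q-14t=q-\tfrac7{50}n+\tfrac7{50}|X|.
\]
Moving the term in $|X|$ to the right, we obtain, for a constant $c_1>0$,
\begin{equation}\label{eq:A}
q-\tfrac7{50}n\le-c_1\left(|X|+\frac{\|p\|^2+m^-}n\right)+o(\|r\|)+O(\tau).
\end{equation}

The form $M_r$ has trace zero and $\tr M_r^2=\frac3{50}\|r\|^2$, so its largest eigenvalue is at least $\|r\|/100$. Let $f$ be a corresponding unit eigenvector, and take $g$ from Lemma~\ref{lem:second}. Use~\eqref{eq:shifted} with the scalar values $g_x$ on $V_x$ and $0$ on $X$. This gives
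\begin{equation}\label{eq:B}
q-\tfrac7{50}n\le-\tfrac1{20}\|r\|+O\big(|X|+\|p\|^2/n+\tau\big).
\end{equation}
A convex combination of~\eqref{eq:A} and~\eqref{eq:B}, with a small constant weight on~\eqref{eq:B}, proves~\eqref{eq:linear}.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:stability}.}
Otherwise there is a sequence of counterexamples with $C\to\infty$. The conclusion is trivial when $C\eta\ge n^2$, so $\eta=o(n^2)$ and the sequence is nearly extremal. Lemma~\ref{lem:linear} gives
\[
m^++m^-+n|X|+n\|r\|+\|p\|^2=O(\eta).
\]
Move $X$ into one class and correct all adjacencies. This takes $O(\eta)$ changes. The squared deviations of the class sizes from $n/100$ sum to $O(\|p\|^2+\|r\|^2+|X|^2)=O(\eta)$, a contradiction.\hfill$\square$

\paragraph{Step 4. Proving the upper bound.}
We now combine Lemmas~\ref{lem:key} and~\ref{lem:linear}.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:bound}.}
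Suppose that there is a sequence of graphs with
\begin{equation}\label{eq:contrary}
\frac{q-L(n)}{\tau+1/n}\longrightarrow+\infty.
\end{equation}
Then $n\to\infty$. Since $q\le n$, we also have $\tau=o(n)$, so the sequence is nearly extremal. Lemma~\ref{lem:linear} gives $q-L(n)\le1+O(\tau)$, and so~\eqref{eq:contrary} forces $\tau\to0$. Using~\eqref{eq:linear} again,
\begin{equation}\label{eq:sizes}
|X|=O(1),\qquad\|r\|=O(1),\qquad\|p\|^2=O(n),\qquad q-14t=O(1),
\end{equation}
and $m^-=O(n)$.

\emph{Exceptional vertices.} Pass to a subsequence on which $X$ can be identified with a fixed set and all ratios $|N_G(z)\cap V_x|/n$, $z\in X$, converge. Let $Y_z$ be the set of $x$ for which the limit is positive. It is independent because $\tau\to0$, and $|Y_z|\ge14$ because $\deg_G(z)\ge q$.

Call $y\in\Omega$ \emph{blocked} for $z$ if it has a neighbor $x\in Y_z$. In that case, every pair formed by a neighbor of $z$ in $V_y$ and a neighbor of $z$ in $V_x$ is a missing edge or forms a triangle with $z$. Hence $z$ has $O((m^-+T)/n)=O(1+\tau n)$ neighbors in blocked classes.

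If $|Y_z|\ge18$, Lemma~\ref{lem:coclique} gives a vertex $x$ such that all vertices outside $N(x)$ are blocked for $z$. Move each such $z$ to the corresponding class $V_x$, and update $X,w,t,p,r$. Then~\eqref{eq:sizes} still holds, and $m^+=O(1+\tau n)$. Put $\ell=|X|$, so that $n=100t+\ell$. Every remaining $z\in X$ has $14\le|Y_z|\le17$.

\emph{The test vector.} Let $f\in\cE$ be a unit vector, and take $\rho$ and $g=f+O((\rho+1)/t)$ from Lemma~\ref{lem:second}. All estimates below are uniform in $f$. Let $\phi$ equal $g_x$ on $V_x$ and $c_z=c_{Y_z}(f)$ at $z\in X$. Then $\sum_v\phi_v^2=t+O(\rho+1)$. We estimate the contribution of a vertex $z\in X$ to the right side of~\eqref{eq:shifted}.

Since $w_y=t+p_y+O(1)$, $|p_yf_y|\le\rho$ and $p_y=o(t)$, the edges from $z$ to the classes of $Y_z$ contribute at most
\[
\sum_{y\in Y_z}w_y(g_y+c_z)^2=t\sum_{y\in Y_z}(f_y+c_z)^2+o(t)c_z^2+O(\rho+1).
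\]
If $y\notin Y_z$ is not blocked, the $o(t)$ edges from $z$ to $V_y$ contribute $o(t)(f_y+c_z)^2+O(\rho+1)$. All other edges at $z$ contribute $O(1+\tau n)$. By the definition of $\Gamma_{Y_z}$ and Lemma~\ref{lem:gamma}, the total, including the term $-14tc_z^2$, is at most
\[
\tfrac15t-\left(\tfrac35-o(1)\right)t\,\Gamma_{Y_z}(f)+O(\rho+1+\tau n).
\]

With $b$ from Lemma~\ref{lem:forms}(b), put $\kappa=\lceil n/10\rceil b-w\in\Z^\Omega$. Then
\[
\langle\kappa,\one\rangle=10\lceil n/10\rceil-n+\ell\le9+\ell,\qquad
M_\kappa=\left(\tfrac1{10}\lceil n/10\rceil-t\right)I-M_r.
\]
In particular, $14t+\ell/5-6M_r(f)=L(n)+6M_\kappa(f)$. Add the contributions of $K[w]$, of the extra edges and of $X$ in~\eqref{eq:shifted}; missing edges only decrease the right side. Dividing by $t$ gives
\begin{equation}\label{eq:final}
q-L(n)\le6M_\kappa(f)-\left(\tfrac35-o(1)\right)\sum_{z\in X}\Gamma_{Y_z}(f)
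-\frac{12\,S_p(f)}{125\,t}+\frac{o(\rho^2)+O(\rho+1)}t+O(\tau).
\end{equation}

\emph{The choice of $f$.} The forms $M_\kappa$ are bounded and integral on $\Lambda$, so only finitely many occur. Pass to a subsequence on which $M_\kappa$ is constant and $p/\sqrt t$ tends to some $p_*\in\cE$. The left side of~\eqref{eq:final} is positive and $\rho^2=O(t)$. Taking the limit for each fixed $f$ therefore gives
\[
10M_\kappa\succeq\sum_{z\in X}\Gamma_{Y_z}+S_{2p_*/5}.
\]
By Lemma~\ref{lem:key}, $M_\kappa$ is nonpositive on a two-dimensional subspace. For each graph of the subsequence, choose a unit vector $f$ in this subspace that is orthogonal to the vector $p$ of that graph. Then $S_p(f)=100\rho^2$, and~\eqref{eq:final} gives
\[
q-L(n)\le\frac{-9\rho^2+O(\rho+1)}t+O(\tau)\le O(\tau+1/n).
\]
This contradicts~\eqref{eq:contrary}.\hfill$\square$

\paragraph{Step 5. Constructing the examples.}
It remains to prove the lower bound and the exact result.

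\medskip
\noindent\emph{Proof of Theorem~\ref{thm:sharpness}.}
By enlarging $C$, we may assume that $n$ is large. Write $n=100s+10j-i$ with integers $s$ and $0\le i,j\le9$. Fix $x\in\Omega$ and put
\[
w=s\one+jb-ie_x.
\]
The graph $K[w]$ is triangle-free and has $n$ vertices. Also $M_w(f)=\frac1{10}\lceil n/10\rceil\|f\|^2-if_x^2$, whose largest eigenvalue is $\frac1{10}\lceil n/10\rceil$. Lemma~\ref{lem:first} gives $q_0:=\qmin(K[w])=L(n)+O(1/n)$.

Add any $m=\lfloor T/(100n)\rfloor\le t^2/10$ edges inside each class. The resulting graph $G$ has at most $100mn\le T$ triangles. Let $Q^+$ be the signless Laplacian form of the added edges. Write a unit vector as $\phi=\phi'+\phi''$, where $\phi'$ is its projection onto the eigenvectors of the $22$ least eigenvalues of $Q_{K[w]}$. Since $\phi'$ is constant on classes, $Q^+(\phi')\ge2m\|\phi'\|^2/t$. Hence
\[
\phi^{\mathsf T}Q_{K[w]}\phi\ge q_0+7t\|\phi''\|^2,\qquad
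Q^+(\phi)\ge\tfrac12Q^+(\phi')-Q^+(\phi'')\ge\frac mt\|\phi'\|^2-3t\|\phi''\|^2.
\]
Adding these gives $\qmin(G)\ge q_0+m/t\ge L(n)+T/n^2-O(1/n)$.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:exact}.}
Let $t=n/100\in\frac12+\Z$. Let $\chi\in\cE$ have entries $\pm1$, and put $w=t\one+\chi/2$. If $f\in\cE$ is orthogonal to $\chi$, then $\chi f\in\cR$. The operator~\eqref{eq:quotient} acts by
\[
f\mapsto14tf-3\chi f,\qquad\chi f\mapsto24t\chi f-8f,\qquad
\chi\mapsto14t\chi+7\one,\qquad\one\mapsto44t\one-8\chi.
\]
So the $22$ least eigenvalues in Lemma~\ref{lem:first} are $19t-\sqrt{25t^2+24}$, with multiplicity $21$, and $29t-\sqrt{225t^2-56}>14t$. Thus
\[
\qmin(K[w])=19t-\sqrt{25t^2+24}=14t-\frac{12}{5t}+O(t^{-3}),
\]
which is the value in the theorem.

Conversely, consider triangle-free graphs of orders $n\equiv50\pmod{100}$, with $n\to\infty$, for which $q$ is at least this value. It suffices to show that every such sequence contains a graph of the stated form. For large $n$, Lemma~\ref{lem:linear} gives $m^+=0$, $X=\varnothing$, $r=o(1)$, $p=O(1)$ and $m^-=O(1)$. The vector $100r=10(A+8I)w-3n\one$ is integral, so $r=0$. Hence all entries of $p=w-t\one$ lie in $\frac12+\Z$.

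Pass to a subsequence on which $p$ and the numbers $m_{xy}$ of missing edges between $V_x$ and $V_y$ are constant. For every unit vector $f\in\cE$ orthogonal to $p$, Lemma~\ref{lem:second} and~\eqref{eq:shifted} give in the limit
\[
\frac{48}5\sum_x\left(p_x^2-\frac14\right)f_x^2+\sum_{xy\in E(K)}m_{xy}(f_x+f_y)^2\le0.
\]
If $|p_x|>1/2$, it follows that $p$ is a multiple of $\Pi e_x$. If $m_{xy}>0$, it follows that $p$ is a multiple of $\Pi(e_x+e_y)$. The first of these vectors has two entries in the ratio $-4:1$, and the second has two in the ratio $-3:2$. Both are impossible, because the entries of $2p$ are odd. So $2p$ has entries $\pm1$ and no edge is missing.\hfill$\square$

\paragraph{The sign of the error term.}
The term $C/n$ cannot be removed from Theorem~\ref{thm:bound}, even for large triangle-free graphs. Fix $x\in\Omega$ and take $w=s\one-Ae_x-5e_x$. Then $n=100s-27$, $L(n)=14s-\frac{21}5$ and $M_w(f)=(s-\frac15)\|f\|^2-7f_x^2$.

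For $f\in\cE$ with $f_x=0$, let $f'$ be the part of $f$ supported on $N(x)$, and put $f''=f-f'$. Then $f'-\frac15f=-10f\,\Pi e_x\in\cR$, which gives $Af'=-2f''$ and $Af''=-8f'-6f''$. On the span of $f'$ and $f''$, the eigenvalues $\theta$ of~\eqref{eq:quotient} satisfy
\[
(22s-5-\theta)(16s-6-\theta)=16s(s-1).
\]
By Lemma~\ref{lem:first}, the smaller root accounts for the $21$ least eigenvalues when $s$ is large. Therefore
\[
\qmin(K[w])=19s-\tfrac{11}2-\sqrt{25s^2-13s+\tfrac14}=L(n)+\frac{72}{5n}+O(n^{-2}).
\]

\section*{Statement on AI use}
This paper was prepared by an AI system. The certificate behind Lemma~\ref{lem:certificate} is taken from~\cite{CCZ} and was not recomputed.

\end{document}
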